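\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-symmetric stable operators: a short proof]{Non-symmetric stable operators: a short proof of\\ boundary regularity and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ generate a stable L\'evy process, not necessarily symmetric, and let $Lu=f$ in a $C^{1,\alpha}$ domain, with $u=0$ outside. Dipierro, Ros-Oton, Serra and Valdinoci proved that $u$ behaves like a power $d^\gamma$ of the distance to the boundary, with $\gamma$ depending on the normal, and obtained an integration by parts identity for such solutions.

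We give short, self-contained proofs of both results. The boundary expansion is proved without Harnack inequalities, Schauder estimates or barriers of variable exponent. The identity follows from the fact that $L$ commutes with mollification, without the square root of $L$ or a preliminary identity in half spaces. It holds with no regularity assumption on the kernel.
\end{abstract}

\maketitle

\section{Introduction and results}

Solutions of nonlocal Dirichlet problems vanish at the boundary like a fractional power of the distance $d$. For symmetric stable operators of order $2s$, the quotient $u/d^s$ is H\"older continuous up to the boundary \cite{RS14,G15,RS16,RS17}, and its trace replaces the normal derivative in the Pohozaev identity \cite{RS-Poh,RSV,G16}; see also the book \cite{FR}. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} extended both facts to non-symmetric operators, for which the exponent varies along the boundary.

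The purpose of this paper is to give simpler proofs of:
\begin{enumerate}
\item[(a)] their boundary expansion \cite[Theorem 1.2]{DRSV}, including its improved form in $C^{1,1}$ domains;
\item[(b)] their integration by parts identity in bounded domains \cite[Theorem 1.5]{DRSV}.
\end{enumerate}
We assume no regularity theory for nonlocal equations. The outside ingredients are the L\'evy--Khintchine formula, classical Fourier transforms of powers, and the existence of a regularized distance.

\subsection{The setting}

Let $s\in(0,1)$ and
\begin{equation}\label{L}
Lu(x):=\begin{dcases}
\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\,dy &\text{if } s<\tfrac12,\\
{\rm P.V.}\int_{\R^n}\big(u(x)-u(x+y)\big)K(y)\,dy+b\cdot\nabla u(x) &\text{if } s=\tfrac12,\\
\int_{\R^n}\big(u(x)-u(x+y)+\nabla u(x)\cdot y\big)K(y)\,dy &\text{if } s>\tfrac12.
\end{dcases}
\end{equation}
The kernel $K\ge0$ is positively homogeneous of degree $-n-2s$. It may be a measure, and we keep the same notation in that case. When $s=\frac12$ we require $\int_{S^{n-1}}\theta K(\theta)\,d\theta=0$ and $|b|\le\Lambda$. Ellipticity means that
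\begin{equation}\label{ell}
\inf_{\nu\in S^{n-1}}\int_{S^{n-1}}|\nu\cdot\theta|^{2s}K(\theta)\,d\theta\ge\lambda>0,\qquad \int_{S^{n-1}}K(\theta)\,d\theta\le\Lambda.
\end{equation}
The adjoint $L^*$ has kernel $K(-y)$ and drift $-b$. Equations are understood in the weak sense: $Lu=f$ in an open set $D$ if $\int u\,L^*\eta=\int f\eta$ for all $\eta\in C^\infty_c(D)$.

Let $m=\mathcal A+i\mathcal B$ be the symbol of $L$, so that $Le^{ix\cdot\xi}=m(\xi)e^{ix\cdot\xi}$. For a unit vector $\nu$ we set
\begin{equation}\label{gamma}
\gamma:=s+\frac1\pi\arctan\frac{\mathcal B(\nu)}{\mathcal A(\nu)},\qquad \gamma^*:=2s-\gamma.
\end{equation}
Replacing $L$ by $L^*$ exchanges $\gamma$ and $\gamma^*$. At a point $z$ of the boundary of a domain $\Omega$ we take $\nu=\nu(z)$ to be the inward normal, and write $\gamma(z)$ and $\gamma^*(z)$. We put $d(x):=\operatorname{dist}(x,\Omega^c)$.

The range of exponents in \cite{DRSV} is
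\begin{equation}\label{H}
\gamma\in(0,2s)\cap(2s-1,1).
\end{equation}
By Lemma \ref{lem-symbol}, this holds unless $s\ne\frac12$ and $K$ vanishes on one side of the hyperplane $\nu^\perp$.

\subsection{Boundary regularity}

The principal result is the following expansion.

\begin{thm}\label{thm-bdry}
Let $L$ be as in \eqref{L}--\eqref{ell}, and let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha\le1$, such that \eqref{H} holds on $\partial\Omega\cap B_1$. Let $f\in L^\infty(\Omega)$, let $u\in L^\infty(\R^n)$ solve
\[
Lu=f\ \text{ in }\Omega\cap B_1,\qquad u=0\ \text{ in }B_1\setminus\Omega,
\]
and set $C_0:=\|f\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(\R^n)}$. Fix $z\in\partial\Omega\cap B_{3/4}$ and $0<\kappa\le\min\{\gamma(z),\gamma^*(z)\}$.

Then there is $c_z$, with $|c_z|\le CC_0$, such that for all $x\in B_{1/4}(z)$
\begin{equation}\label{exp1}
\big|u(x)-c_z\big((x-z)\cdot\nu\big)_+^{\gamma(z)}\big|+\big|u(x)-c_zd^{\gamma(z)}(x)\big|\le CC_0|x-z|^{\gamma(z)+\eps_\circ}.
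\end{equation}
Here $\eps_\circ=\kappa\min\{\alpha,\kappa/2\}$, and $C$ depends only on $n,s,\lambda,\Lambda,\Omega,\kappa$. For $s\ge\frac12$ one can take $\kappa$ depending only on $n,s,\lambda,\Lambda$.

If moreover $K(y)\le\Lambda|y|^{-n-2s}$, then for every $\delta>0$ and $x\in B_{1/4}(z)$
\begin{equation}\label{exp2}
\big|u(x)-c_zd^{\gamma(z)}(x)\big|\le C_\delta C_0|x-z|^{\min\{\gamma(z)+\alpha,\,2s-\delta\}}.
\end{equation}
In a $C^{1,1}$ domain the last exponent is $2s-\delta$.
\end{thm}

\begin{rem}\label{rem-H}
In \cite[Theorem 1.2]{DRSV}, the range \eqref{H} is listed as a conclusion, and no dependence on $\kappa$ is mentioned. For one-sided or nearly one-sided kernels, that statement has to be corrected as above. Take $n=1$, $\Omega=(0,2)$ and $z=0$.
\begin{itemize}
\item If $s>\frac12$ and $K=0$ on $(-\infty,0)$, then $\gamma=1$. The function $\chi_{(0,\infty)}$ is a bounded weak solution with $f=0$, and it violates \eqref{exp1}.
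\item If $s<\frac12$, then $u=\min\{x_+^\beta,1\}$ has bounded $Lu$ for every $\beta\in(2s,1)$, which forces $\eps_\circ\le\gamma^*$. For fixed $\lambda$ and $\Lambda$, the number $\gamma^*$ can be arbitrarily small, or zero.
\end{itemize}
Similarly, if $n\ge2$ and $\Omega$ is a ball, taking $x\in\partial\Omega$ in \eqref{exp1} gives $\eps_\circ\le\gamma(z)$ whenever $c_z\neq0$.
\end{rem}

The expansion gives the regularity of the quotient.

\begin{cor}\label{cor-bdry}
In the setting of Theorem \ref{thm-bdry}, $\gamma$ is H\"older continuous on $\partial\Omega$. If $\bar\gamma$ is any H\"older extension of $\gamma$ to $\overline\Omega$, then
\[
\|u/d^{\bar\gamma}\|_{C^{\eps}(\overline\Omega\cap B_{1/2})}\le CC_0,
\]
with $\eps>0$ and $C$ independent of $u$ and $f$. The trace of this quotient, denoted by $u/d^\gamma$, equals $c_z$ at $z$.
\end{cor}

For operators with smooth symbols, expansions of this kind go back to Eskin \cite{Esk}. Juszczyszyn \cite{Jus} found the decay rate of harmonic functions by probabilistic methods, under stronger assumptions. Grubb \cite{G22} treated half spaces and symbols that are $C^1$ away from the origin. We know of no proof in the present generality other than that of \cite{DRSV}.

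Like \cite{DRSV}, we use the scheme of Serra and Ros-Oton \cite{Ser,RS16,RS17}: a barrier, a Liouville theorem reduced to one dimension by tangential increments, and a blow-up. Most of the work in \cite{DRSV} goes into the inputs of this scheme, and these are what we replace.
\begin{enumerate}
\item In \cite{DRSV}, solutions in the half line are classified by means of two half Harnack inequalities, a boundary Harnack principle, Schauder estimates and a sliding argument. Here the classification follows by inserting an explicit test function in the equation (Proposition \ref{prop-1D}).
\item The interior theory, with its own Liouville theorem and blow-up arguments, is replaced by a crude H\"older bound read off from Duhamel's formula (Proposition \ref{prop-int}).
\item We freeze the normal and the exponent at $z$. A single estimate (Lemma \ref{lem-powers}) then gives both the barrier and the approximate solution, and no power with variable exponent is differentiated.
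\end{enumerate}
The test function in (1) comes from the Wiener--Hopf factorization of the symbol. This tool is classical \cite{Esk,G22}, and Grube and Ros-Oton \cite{GR} recently combined it with complex analysis to classify half-line solutions for general symmetric operators. In (2) we use the splitting of the L\'evy measure from \cite{SSW}. For interior estimates derived from heat kernel bounds, see K\"uhn \cite{Kuh}.

\subsection{Integration by parts identities}

The traces given by Corollary \ref{cor-bdry} appear in the second result.

\begin{thm}\label{thm-Poh}
Let $L$ be as in \eqref{L}--\eqref{ell}, and let $\Omega$ be a bounded $C^{1,\alpha}$ domain such that \eqref{H} holds on $\partial\Omega$. Let $u,v\in L^\infty(\R^n)$ vanish in $\Omega^c$ and solve
\[
Lu=f,\qquad L^*v=g\qquad\text{in }\Omega,
\]
with $f,g\in L^\infty(\Omega)$. If $s\le\frac12$, suppose that $f,g\in C^{1-2s+\eps}(\overline\Omega)$ for some $\eps>0$.

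Then $u,v\in W^{1,1}(\R^n)$ and, for every $e\in S^{n-1}$,
\begin{equation}\label{Poh}
\int_\Omega\big(\partial_eu\,L^*v+Lu\,\partial_ev\big)\,dx=\int_{\partial\Omega}\frac u{d^\gamma}\,\frac v{d^{\gamma^*}}\,\Gamma(\gamma+1)\Gamma(\gamma^*+1)\,|m(\nu)|\,(\nu\cdot e)\,dz,
\end{equation}
where $|m(\nu)|=\sqrt{\mathcal A^2(\nu)+\mathcal B^2(\nu)}$.
\end{thm}

This is \cite[Theorem 1.5]{DRSV}, without the hypothesis $K\in C^{1-2s}(S^{n-1})$ imposed there for $s\le\frac12$. The original proof first obtains an identity in half spaces from fine expansions of $\sqrt L\,u$, following \cite{RS-Poh,RSV}; Grubb \cite{G22} gave another proof of that step. It then passes to $\Omega$ by a partition of unity and boundary expansions of the gradients.

We work directly in $\Omega$. Replacing $\partial_e$ by a mollified derivative gives an exact identity whose right-hand side is an integral over a thin boundary layer. Its limit depends only on the leading term in \eqref{exp1}, and the constant is a Beta integral. For the fractional Laplacian and $p$-Laplacian, boundary terms have been obtained as limits of other layer integrals by Djitte, Fall and Weth \cite{DFW} and by Ortega \cite{Ort}.

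\subsection{Organization of the paper}

Section \ref{sec2} contains the one-dimensional computations, and Section \ref{sec3} the interior estimate. Theorem \ref{thm-bdry} and Corollary \ref{cor-bdry} are proved in Section \ref{sec4}, and Theorem \ref{thm-Poh} in Section \ref{sec5}. The Schauder estimates, Harnack inequalities and half-space identity of \cite{DRSV} are not needed, and we do not reprove them.

\section{Basic properties}\label{sec2}

Constants may depend on $n,s,\lambda,\Lambda$ and on fixed cutoff functions. We write $\psi_r:=r^{-n}\psi(\cdot/r)$. A Borel function $w$ has \emph{growth} $\beta$ if $|w|\le C(1+|x|)^\beta$, where always $0\le\beta<2s$.

The three cases in \eqref{L} can be written as
\begin{equation}\label{L2}
Lw(x)=\int_{\R^n}\big(w(x)-w(x+y)+\nabla w(x)\cdot y\,\chi_{B_1}(y)\big)K(y)\,dy+\tilde b\cdot\nabla w(x),\qquad|\tilde b|\le C.
\end{equation}
Put $\|\eta\|_\beta:=\int(1+|x|)^\beta|\eta|$. Taylor's formula and the bound $\|\eta(\cdot+y)\|_\beta\le(1+|y|)^\beta\|\eta\|_\beta$ give
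\begin{equation}\label{weight}
\|L\eta\|_\beta+\|L^*\eta\|_\beta\le C_\beta\big(\|\eta\|_\beta+\|\nabla\eta\|_\beta+\|D^2\eta\|_\beta\big).
\end{equation}
So if $w$ has growth $\beta$, then $Lw$ is a tempered distribution, and $L(\psi*w)=L\psi*w=\psi*Lw$ for $\psi\in C^\infty_c(\R^n)$. By Fubini's theorem, $Lw$ is given by \eqref{L2} in any open set where $w$ is $C^2$. In particular, cutting $w$ off outside a ball changes $Lw$ by a bounded function in the concentric ball of half the radius.

\begin{lem}\label{lem-symbol}
We have $\mathcal A(\xi)\ge c|\xi|^{2s}$, $\|m\|_{C^s(S^{n-1})}\le C$ and $\gamma,\gamma^*\in[0,1]$. If $s\ge\frac12$, then $\gamma,\gamma^*\ge c>0$. Condition \eqref{H} holds if and only if $s=\frac12$ or $K$ gives positive mass to both half spaces $\{\pm y\cdot\nu>0\}$.
\end{lem}

\begin{proof}
Integration in the radial variable (see \cite[Lemma 14.11]{Sato}) gives
\[
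m(\xi)=\begin{dcases}
-\Gamma(-2s)\int_{S^{n-1}}(-i\theta\cdot\xi)^{2s}K(\theta)\,d\theta&\text{if }s\ne\tfrac12,\\
\int_{S^{n-1}}\Big(\frac\pi2|\theta\cdot\xi|+i\,\theta\cdot\xi\log|\theta\cdot\xi|\Big)K(\theta)\,d\theta+ib\cdot\xi&\text{if }s=\tfrac12,
\end{dcases}
\]
with principal powers. The bounds on $\mathcal A$ and $m$ follow, and they settle the case $s=\frac12$. Otherwise, let $k_\pm:=\int_{S^{n-1}}(\theta\cdot\nu)_\pm^{2s}K(\theta)\,d\theta$. Then $m(\nu)$ is a positive multiple of $k_+e^{-i\pi s}+k_-e^{i\pi s}$ if $s<\frac12$, and of $k_+e^{i\pi(1-s)}+k_-e^{-i\pi(1-s)}$ if $s>\frac12$. Its argument is $\pi(\gamma-s)$. Hence $|\gamma-s|\le\min\{s,1-s\}$, with equality exactly when $k_+k_-=0$.
\end{proof}

On functions of $t=x\cdot\nu$, the operator $L$ acts as a one-dimensional operator $L_\nu$ of the form \eqref{L}. This is also true in the weak sense, since integrating a function over the hyperplanes $\{x\cdot\nu=t\}$ restricts its Fourier transform to the line $\R\nu$. Definition \eqref{gamma} says precisely that the symbol of $L_\nu$ factors as
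\begin{equation}\label{WH}
m(\xi\nu)=|m(\nu)|\,(i\xi)^\gamma(-i\xi)^{\gamma^*},\qquad\xi\in\R.
\end{equation}

We use the homogeneous distributions $Y_\pm^a:=t_\pm^{a-1}/\Gamma(a)$, defined for all real $a$ by analytic continuation. They are supported in $\{\pm t\ge0\}$ and satisfy
\[
Y_+^a*Y_+^{a'}=Y_+^{a+a'},\qquad Y_+^{-k}=\delta_0^{(k)}\quad(k=0,1,\dots),\qquad \widehat{Y^a_\pm}=(\pm i\xi)^{-a}.
\]
The last formula holds away from $\xi=0$, and in all of $\R$ if $a<1$; see \cite[Section 3.2 and Example 7.1.17]{Hor}.

\begin{lem}\label{lem-1D}
Let $0<\gamma<2s$ and $0\le\beta<2s$. Then $L_\nu t_+^\beta=a_\beta\,t^{\beta-2s}$ for $t>0$, where
\[
a_\beta:=\frac{|m(\nu)|}\pi\,\Gamma(1+\beta)\,\Gamma(2s-\beta)\sin\big(\pi(\gamma-\beta)\big).
\]
Moreover,
\begin{equation}\label{LY}
L_\nu Y_+^{\gamma+1}=-|m(\nu)|\,Y_-^{1-\gamma^*}\quad\text{in }\R.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{WH}, the Fourier transform of $L_\nu Y_+^{\beta+1}$ is $|m(\nu)|(i\xi)^{\gamma-\beta-1}(-i\xi)^{\gamma^*}$ away from the origin. It is homogeneous of degree $2s-\beta-1>-1$, so it has no part supported at the origin. For $\beta=\gamma$ this is \eqref{LY}.

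For general $\beta$ we invert the transform with the formula $\int_0^\infty e^{it\xi}\xi^{a-1}d\xi=\Gamma(a)e^{i\pi a/2}t^{-a}$, valid in the sense of distributions on $t>0$, for $a=2s-\beta$. This gives
\[
L_\nu Y_+^{\beta+1}=\frac{|m(\nu)|}\pi\,\Gamma(2s-\beta)\cos\Big(\frac\pi2\big(\gamma-\beta-1-\gamma^*+2s-\beta\big)\Big)\,t^{\beta-2s},
\]
and the cosine equals $\sin(\pi(\gamma-\beta))$.
\end{proof}

\section{Interior regularity}\label{sec3}

By the L\'evy--Khintchine formula and Lemma \ref{lem-symbol}, $e^{-tm}$ is the Fourier transform of a smooth probability density $p_t$. Everything we need about $p_t$ is in the next lemma.

\begin{lem}\label{lem-heat}
We have $\int_{|y|\ge1/4}p_t\le Ct$. If $u\in L^\infty(\R^n)$ and $\psi\in C^\infty_c(B_1)$ is orthogonal to the polynomials of degree less than $k$, then $w:=\psi_r*u$ satisfies
\begin{equation}\label{Duh}
w=(p_t*\psi_r)*u+\int_0^tp_{t'}*Lw\,dt',\qquad\|p_t*\psi_r\|_{L^1}\le C_{\psi,k}\big(r\,t^{-\frac1{2s}}\big)^k.
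\end{equation}
\end{lem}

\begin{proof}
Taking Fourier transforms shows that $\zeta=p_t*\zeta+\int_0^tp_{t'}*L\zeta\,dt'$ for $\zeta\in C^\infty_c(\R^n)$. Evaluating at $0$, with $\zeta$ supported in $B_{1/4}$ and $\zeta\le\zeta(0)=1$, gives the first claim. Taking $\zeta=\psi_r$ and convolving with $u$ gives the identity in \eqref{Duh}.

By Taylor's formula and scaling, the last bound follows from $\|D^kp_1\|_{L^1}\le C_k$. To prove this, let
\[
m_0(\xi):=\int_{B_1}(1-e^{iy\cdot\xi}+iy\cdot\xi)K(y)\,dy.
\]
This function is smooth, with $|D^jm_0|\le C_j(1+|\xi|)^2$ and $\operatorname{Re}m_0\ge c|\xi|^{2s}-C$. So $e^{-m_0}$ is a Schwartz function with controlled seminorms. Since $e^{-(m-m_0)}$ is the Fourier transform of a probability measure, $p_1$ is the convolution of a controlled Schwartz function with a probability measure.
\end{proof}

\begin{prop}\label{prop-int}
If $|u|\le1$ in $\R^n$ and $|Lu|\le1$ in $B_1$, then $\|u\|_{C^{s/3}(B_{1/2})}\le C$.
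\end{prop}

\begin{proof}
Let $\psi\in C^\infty_c(B_1)$ have integral zero, and let $r\le\frac14$. Then $w=\psi_r*u$ satisfies $|Lw|\le C$ in $B_{3/4}$ and $|Lw|\le Cr^{-2s}$ in $\R^n$. Lemma \ref{lem-heat}, with $k=1$ and $t=r^{4s/3}$, gives
\[
|w|\le C\big(r\,t^{-\frac1{2s}}+t+t^2r^{-2s}\big)\le Cr^{s/3}\quad\text{in }B_{1/2}.
\]
The same bound for the derivatives of $\psi$ gives $|\nabla w|\le Cr^{s/3-1}$ there. Now take $\psi=\phi_{1/2}-\phi$, with $\phi$ a standard mollifier, and sum these estimates in $u=\phi_{1/4}*u+\sum_{j\ge2}\psi_{2^{-j}}*u$.
\end{proof}

\section{Boundary regularity}\label{sec4}

\subsection{A maximum principle}

We use the maximum principle in the following form.

\begin{lem}\label{lem-max}
Let $w$ have growth $\beta$ and be continuous near $x_0$, with $w\le w(x_0)$ in $\R^n$. Then there is no $\eps>0$ such that $Lw\le-\eps$ near $x_0$.
\end{lem}

\begin{proof}
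Suppose there is. After adding to $w$ a small positive multiple of $e^{-|x-x_0|^2}$, we still have $Lw\le-\eps/2$ near $x_0$. The mollifications $\phi_r*w$ now attain their global maxima at points tending to $x_0$. At those points $\phi_r*Lw=L(\phi_r*w)\ge0$, a contradiction.
\end{proof}

Weak solutions are only assumed bounded, so we must check that they attain their boundary values.

\begin{lem}\label{lem-cont}
The function $u$ of Theorem \ref{thm-bdry} is continuous in $B_1$.
\end{lem}

\begin{proof}
It is continuous in $\Omega\cap B_1$ by Proposition \ref{prop-int}. Let $z\in\partial\Omega\cap B_1$, and suppose that $M:=\limsup_{\Omega\ni x\to z}u(x)>0$. Given $M'>M$, choose a ball $B\subset B_1$ centered at $z$ such that $W:=(M'\chi_\Omega-u)\chi_B\ge0$. By Fatou's lemma, Lemma \ref{lem-1D} and \eqref{H},
\[
\liminf_{\Omega\ni x\to z}d^{2s}L\chi_\Omega(x)=\liminf_{\Omega\ni x\to z}\int\chi_{\Omega^c}\big(x+d(x)y\big)K(y)\,dy\ge\int_{\{y\cdot\nu<-1\}}K=a_0>0.
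\]
As $LW-M'L\chi_\Omega$ is bounded in $\Omega$ near $z$, we get $LW\ge Ma_0d^{-2s}$ in $\Omega$ near $z$.

Take $x\in\Omega$ close to $z$, put $r:=d(x)/2$, and fix $\zeta\in C^\infty_c(B_1)$ with $\zeta(0)=1$. The function $w:=W(x)\zeta\big(\frac{\cdot-x}r\big)-W$ vanishes at $x$ and is nonpositive outside $B_r(x)$. So it attains its maximum in $\overline{B_r(x)}$, and near this ball $Lw\le r^{-2s}(CW(x)-cMa_0)$. Lemma \ref{lem-max} gives $M'-u(x)=W(x)\ge cMa_0$, with $c>0$ independent of $M'$. Hence $M'-M\ge cMa_0$, which is false for $M'$ close to $M$. The same argument applies to $-u$.
\end{proof}

\subsection{1D Liouville theorem in the half line}

The factorization \eqref{WH} tells us which test function to use.

\begin{prop}\label{prop-1D}
Let $0<\gamma<2s$. Let $U\in C(\R)$ have growth $\beta<2s$, vanish on $(-\infty,0]$, and solve $L_\nu U=0$ in $(0,\infty)$. Then $U$ is a multiple of $t_+^\gamma$.
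\end{prop}

\begin{proof}
Given $\varphi\in C^\infty_c((0,\infty))$, let $\eta:=Y_+^{\gamma^*-3}*\varphi$. This function is smooth and supported in $(0,\infty)$. Together with its derivatives it is $O(t^{-3})$ at infinity, because $\gamma^*\le1$. Since $\beta<2$, a cutoff and \eqref{weight} show that $\int U\,L_\nu^*\eta=0$. By \eqref{WH},
\[
\widehat{L_\nu^*\eta}=|m(\nu)|(-i\xi)^\gamma(i\xi)^3\hat\varphi,\qquad\text{that is,}\qquad L_\nu^*\eta=-|m(\nu)|\,Y_-^{-\gamma-3}*\varphi.
\]
Thus $T:=Y_+^{-\gamma-3}*U$ vanishes in $(0,\infty)$. It also vanishes in $(-\infty,0)$, so it is a finite sum $\sum c_k\delta_0^{(k)}$, and
\[
U=Y_+^{\gamma+3}*T=\sum c_kY_+^{\gamma+3-k}.
\]
On $(0,\infty)$ this is a finite combination of the powers $t^{\gamma+j}$, $j\in\mathbb Z$. The growth of $U$ excludes $j\ge1$, as $\gamma+1\ge2s$. The condition $U(0^+)=0$ excludes $j\le-1$, as $\gamma\le1$.
\end{proof}

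\subsection{Barriers and H\"older continuity up to the boundary}

From here to Proposition \ref{prop-main}, $\gamma$ and $a_\beta$ correspond to $\nu=e_n$. We fix $\mu>0$ and consider an exponent $\sigma$ with
\begin{equation}\label{mu}
\gamma\ge\mu,\qquad\sigma\ge\mu,\qquad\gamma+\sigma\le2s-\mu.
\end{equation}
In particular $\sigma\le1$. Constants may depend on $\mu$, but not otherwise on $\gamma$ or $\sigma$.

For $0\le\eps\le\frac1{10}$, we call $\rho\in C^1(\R^n)\cap C^2(\{\rho>0\})$ \emph{$\eps$-flat} if
\[
\rho(0)=0,\qquad|\nabla\rho-e_n|\le\eps|x|^\sigma\ \text{ in }\R^n,\qquad\rho\,|D^2\rho|\le\eps|x|^\sigma\ \text{ in }\{\rho>0\}.
\]
Then $|\rho-x_n|\le\eps|x|^{1+\sigma}$, and $\rho(r\,\cdot)/r$ satisfies the same conditions with $\eps r^\sigma$ in place of $\eps$. We also note the elementary inequality
\begin{equation}\label{elem}
|p_+^\beta-q_+^\beta|\le\min\big\{|p-q|^\beta,\ |p-q|\,|q|^{\beta-1}\big\},\qquad p,q\in\R,\quad0<\beta\le1.
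\end{equation}

\begin{lem}\label{lem-powers}
Let $\rho$ be $\eps$-flat and $\gamma/2\le\beta\le\gamma$. Then
\[
\big|L\rho_+^\beta-a_\beta\,\rho^{\beta-2s}\big|\le C\eps^\beta\rho^{\beta-2s}\quad\text{in }B_1\cap\{\rho>0\}.
\]
If $K(y)\le\Lambda|y|^{-n-2s}$, then $\eps^\beta$ can be replaced by $\eps$.
\end{lem}

\begin{proof}
Fix $x$ in this set, and put $t:=\rho(x)\le2$, $\tilde\rho(y):=\rho(x+ty)/t$ and $\ell(y):=1+y_n$. Then $\tilde\rho(0)=\ell(0)$ and $|\nabla(\tilde\rho-\ell)|\le\eps(1+2|y|)^\sigma$. Hence $\tilde\rho,\ell\ge\frac13$ in $B_{1/2}$, and
\[
\|\tilde\rho-\ell\|_{C^2(B_{1/2})}\le C\eps,\qquad|\tilde\rho-\ell|\le C\eps|y|^{1+\sigma}\ \text{ for }|y|\ge\tfrac12.
\]
By scaling and Lemma \ref{lem-1D},
\[
\big|t^{2s-\beta}L\rho_+^\beta(x)-a_\beta\big|=\big|L(\tilde\rho_+^\beta-\ell_+^\beta)(0)\big|\le C\eps+\int_{|y|\ge1/2}\big|\tilde\rho_+^\beta-\ell_+^\beta\big|\,K(y)\,dy.
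\]
The first bound in \eqref{elem} shows that the integral is at most $C\eps^\beta$, because $(1+\sigma)\beta\le2s-\mu$. If $K\le\Lambda|y|^{-n-2s}$, we use the second bound. Then each annulus $B_{2R}\setminus B_R$, $R\ge\frac12$, contributes at most
\[
C\eps R^{1+\sigma-n-2s}\int_{B_{2R}}|1+y_n|^{\beta-1}dy\le C\eps R^{\sigma+\beta-2s}\le C\eps R^{-\mu},
\]
and we sum over dyadic $R$.
\end{proof}

Since $a_{\gamma/2}\ge c>0$ and $a_\gamma=0$, the function $\rho_+^{\gamma/2}$ is a barrier and $\rho_+^\gamma$ is an approximate solution.

\begin{prop}\label{prop-Holder}
There are $\eps,\tau>0$ and $C$ with the following property. Let $\rho$ be $\eps$-flat, and let $u$ be continuous in $B_1$, with $|u|\le(1+|x|)^{2s-\mu}$ in $\R^n$ and
\[
|Lu|\le\rho^{\gamma-2s}\ \text{ in }B_1\cap\{\rho>0\},\qquad u=0\ \text{ in }B_1\cap\{\rho\le0\}.
\]
Then $\|u\|_{C^\tau(B_{1/4})}\le C$.
\end{prop}

\begin{proof}
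After cutting $u$ off outside $B_2$, we have $|u|\le C$ and $|Lu|\le C\rho^{\gamma-2s}$. Take $\zeta\in C^\infty_c(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$, and set
\[
w:=\pm u-\|u\|_{L^\infty}(1-\zeta)-A\rho_+^{\gamma/2}.
\]
Then $w\le0$ outside $B_{3/4}\cap\{\rho>0\}$. Inside this set, Lemma \ref{lem-powers} gives $Lw\le-1$ if $\eps$ is small and $A$ is large. So $w\le0$ by Lemma \ref{lem-max}, and $|u|\le A\rho_+^{\gamma/2}$ in $B_{1/2}$.

Let $x,y\in B_{1/4}$ with $\rho(y)\le\rho(x)$, and put $h:=|x-y|$. If $\rho(x)\le4\sqrt h$, the last bound gives $|u(x)-u(y)|\le Ch^{\gamma/4}$. Otherwise, Proposition \ref{prop-int} in the ball $B_{\rho(x)/2}(x)$ gives $|u(x)-u(y)|\le C(h/\rho(x))^{s/3}\le Ch^{s/6}$.
\end{proof}

\subsection{Liouville theorem in the half space}

Tangential increments reduce the half space to the half line, as in \cite{RS16}.

\begin{prop}\label{prop-Liouv}
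Let $u\in C(\R^n)$ have growth $\beta\le2s-\mu$, vanish in $\{x_n\le0\}$, and solve $Lu=0$ in $\{x_n>0\}$. Then $u$ is a multiple of $(x_n)_+^\gamma$.
\end{prop}

\begin{proof}
Proposition \ref{prop-Holder} with $\rho=x_n$ gives, after scaling, $[u]_{C^\tau(B_R)}\le CR^{\beta-\tau}$ for $R\ge1$. We use induction on the integer part of $\beta/\tau$. If $\beta<\tau$, then $u\equiv0$.

Otherwise, let $h\in\R^n$ with $h_n=0$. The increment $u(\cdot+h)-u$ solves the same problem and has growth $\beta-\tau$, so it equals $c(h)(x_n)_+^\gamma$. Adding $N$ increments gives
\[
u(Nh+Ne_n)-u(Ne_n)=c(h)N^{1+\gamma}.
\]
Since $1+\gamma\ge2s>\beta$, we get $c(h)=0$. So $u$ depends only on $x_n$, and Proposition \ref{prop-1D} applies.
\end{proof}

\subsection{The boundary expansion}

Both parts of Theorem \ref{thm-bdry} come from the next statement.

\begin{prop}\label{prop-main}
Let $\vartheta:=\sigma\gamma$; if $K(y)\le\Lambda|y|^{-n-2s}$, we may instead let $\vartheta:=\sigma$. There are $\eps>0$ and $C$ with the following property. Let $\rho$ be $\eps$-flat, and let $u$ be continuous in $B_1$, with $|u|\le1$ in $\R^n$ and
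\[
|Lu|\le1\ \text{ in }B_1\cap\{\rho>0\},\qquad u=0\ \text{ in }B_1\cap\{\rho\le0\}.
\]
Then $|u-Q\rho_+^\gamma|\le C|x|^{\gamma+\vartheta}$ in $\R^n$, for some $Q$ with $|Q|\le C$.
\end{prop}

\begin{proof}
\emph{Step 1.} For dyadic $r\le1$ let
\[
E(r):=\min_{Q\in\R}\|u-Q\rho_+^\gamma\|_{L^\infty(B_r)}\le1,
\]
and let $Q(r)$ be a minimizer. Suppose that $E(r)\le Mr^{\gamma+\vartheta}$ for all dyadic $r\in[r_0,1]$, where $M\ge1$ and $r_0$ is dyadic. As $\sup_{B_r}\rho_+^\gamma$ is comparable to $r^\gamma$, we have $|Q(1)|\le C$ and $|Q(r)-Q(2r)|\le CMr^\vartheta$. Summing gives $|Q(r_0)-Q(r)|\le CMr^\vartheta$, and therefore
\begin{equation}\label{growth}
|Q(r_0)|\le CM,\qquad|u-Q(r_0)\rho_+^\gamma|\le CM(r_0+|x|)^{\gamma+\vartheta}\quad\text{in }\R^n.
\end{equation}
For $|x|\ge1$ we have used $\rho_+^\gamma\le C|x|^{(1+\sigma)\gamma}$. Letting $r_0\to0$, we see that it suffices to find uniform $\eps$ and $M$ such that $E(r)\le Mr^{\gamma+\vartheta}$ for all dyadic $r\le1$.

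\smallskip
\emph{Step 2.} Suppose that, for every large $j$, this fails with $\eps=1/j$ and $M=j$. The corresponding $L,u,\rho,\gamma,\sigma,\vartheta$ depend on $j$, and we mostly omit the index. Let $r_j$ be the largest dyadic radius for which $M_j:=r_j^{-\gamma-\vartheta}E(r_j)>j$. Then $r_j\to0$. Set
\[
\bar\rho_j(x):=\frac{\rho(r_jx)}{r_j},\qquad w_j(x):=\frac{u(r_jx)}{M_jr_j^{\gamma+\vartheta}}-\frac{Q(r_j)}{M_j}\,r_j^{-\vartheta}\,(\bar\rho_j)_+^\gamma(x).
\]
By \eqref{growth} and the definition of $M_j$,
\begin{equation}\label{wj}
|Q(r_j)|\le CM_j,\qquad|w_j|\le C(1+|x|)^{2s-\mu},\qquad\min_{Q\in\R}\|w_j-Q(\bar\rho_j)_+^\gamma\|_{L^\infty(B_1)}=1.
\end{equation}
The function $\bar\rho_j$ is $(r_j^\sigma/j)$-flat. Fix $R\ge1$ and take $j$ large. For either choice of $\vartheta$, Lemma \ref{lem-powers} rescaled to $B_R$ gives $|L(\bar\rho_j)_+^\gamma|\le C_R\,r_j^\vartheta j^{-\mu}\bar\rho_j^{\,\gamma-2s}$. Since $\gamma+\vartheta<2s$, it follows that
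\begin{equation}\label{Lwj}
|Lw_j|\le C_R\,j^{-\mu}\bar\rho_j^{\,\gamma-2s}\quad\text{in }B_R\cap\{\bar\rho_j>0\}.
\end{equation}
By Proposition \ref{prop-Holder}, a subsequence of $w_j$ converges locally uniformly to some $w\in C(\R^n)$. This function has growth $2s-\mu$ and vanishes in $\{x_n\le0\}$.

\smallskip
\emph{Step 3.} Along a further subsequence, the kernels converge weakly as measures on $S^{n-1}$ and the drifts converge. The limit is an operator $L_\infty$ of the form \eqref{L}--\eqref{ell}, and the exponents $\gamma$ converge to its exponent $\gamma_\infty$.

Given $\eta\in C^\infty_c(\{x_n>0\})$, put $W_j(x):=\int w_j(x+y)\eta(y)\,dy$, and define $W$ likewise from $w$. Then $W_j\to W$ in $C^2_{\rm loc}$, with a uniform growth bound. In polar coordinates, the radial integrals in \eqref{L2} therefore converge uniformly to a continuous function on $S^{n-1}$. By \eqref{Lwj},
\[
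\int w\,L_\infty^*\eta=L_\infty W(0)=\lim_jL_jW_j(0)=\lim_j\int\eta\,L_jw_j=0.
\]
Proposition \ref{prop-Liouv} now gives $w=Q(x_n)_+^{\gamma_\infty}$ for some $Q$. Then $w_j-Q(\bar\rho_j)_+^\gamma\to0$ uniformly in $B_1$, contradicting \eqref{wj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdry}]
We may assume $z=0$, $\nu=e_n$, $C_0=1$ and $\delta\le\kappa/2$. For \eqref{exp1} we take $\delta=\kappa/2$. Let $\sigma:=\min\{\alpha,\gamma^*-\delta\}$. Then \eqref{mu} holds with $\mu=\min\{\alpha,\delta\}$, and
\[
\sigma\gamma\ge\eps_\circ,\qquad\gamma+\sigma=\min\{\gamma+\alpha,\,2s-\delta\}.
\]

A bounded $C^{1,\alpha}$ domain has a regularized distance \cite{Lie}. This is a function $\rho\in C^1(\R^n)\cap C^2(\Omega)$, with $\nabla\rho$ bounded and $\alpha$-H\"older in $\R^n$, such that $\Omega=\{\rho>0\}$ and
\[
C^{-1}d\le\rho\le Cd,\qquad|D^2\rho|\le Cd^{\alpha-1}\quad\text{in }\Omega.
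\]
We normalize it so that $\nabla\rho(0)=e_n$. For a fixed small $r$, the function $\rho(r\,\cdot)/r$ is $\eps$-flat. By Lemma \ref{lem-cont}, Proposition \ref{prop-main} applies to $u(r\,\cdot)$, and gives
\[
|u-c_z\rho_+^\gamma|\le C|x|^{\gamma+\vartheta},\qquad|c_z|\le C.
\]
The constant $c_z=\lim_{t\downarrow0}t^{-\gamma}u(te_n)$ does not depend on $\delta$ or $\vartheta$.

It remains to replace $\rho$ by $x_n$ or by $d$. By \eqref{elem}, $|\rho_+^\gamma-(x_n)_+^\gamma|\le C|x|^{\gamma+\alpha\gamma}$. For $x\in\Omega$, integrating $\nabla\rho$ along the normal segment from a nearest boundary point gives $|\rho-d|\le C|x|^\alpha d$. So $|\rho_+^\gamma-d^\gamma|\le C|x|^{\gamma+\alpha}$, again by \eqref{elem}. The two choices of $\vartheta$ now give \eqref{exp1} and \eqref{exp2}. The claims on $\kappa$ and on $C^{1,1}$ domains follow from Lemma \ref{lem-symbol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bdry}]
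By Lemma \ref{lem-symbol}, $\gamma\in C^{\alpha s}(\partial\Omega)$, so one $\kappa$ works for all $z\in\partial\Omega\cap B_{3/4}$. Let $C_0=1$ and $q:=u/d^{\bar\gamma}$; the exponent $\eps>0$ may decrease from line to line. By \eqref{exp1} and the H\"older continuity of $\bar\gamma$,
\begin{equation}\label{nt}
|q(x)-c_z|\le C|x-z|^\eps\qquad\text{if }x\in\Omega\cap B_{1/4}(z)\text{ and }|x-z|\le10\,d(x).
\end{equation}
In particular, $q$ is bounded in $\Omega\cap B_{1/2}$.

Let $x,y\in\Omega\cap B_{1/2}$, and let $r\ge4|x-y|$ be small. If $d(x)\ge r$, Proposition \ref{prop-int} gives $|q(x)-q(y)|\le Cr^{-N}|x-y|^\eps$ for a fixed $N$. If $d(x)<r$, let $z$ and $z'$ be boundary points nearest to $x$ and $y$, and let $p:=z+r\nu(z)$. Applying \eqref{nt} to the pairs $(x,z)$, $(p,z)$, $(p,z')$ and $(y,z')$ gives $|q(x)-q(y)|\le Cr^\eps$. We conclude by taking $r$ to be a small power of $|x-y|$.
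\end{proof}

\section{Integration by parts identities}\label{sec5}

In this section $u,v,f,g$ are as in Theorem \ref{thm-Poh}, with $f$ and $g$ extended by zero. Constants may depend on all the data. By compactness, $\gamma,\gamma^*\ge\kappa>0$ on $\partial\Omega$. For $z\in\partial\Omega$ set
\[
u^{z,r}(y):=r^{-\gamma(z)}u(z+ry),\qquad v^{z,r}(y):=r^{-\gamma^*(z)}v(z+ry).
\]
Theorem \ref{thm-bdry} gives
\begin{equation}\label{blow}
|u^{z,r}(y)|\le C|y|^{\gamma(z)},\qquad\lim_{r\to0}u^{z,r}(y)=c_z(y\cdot\nu)_+^{\gamma(z)}\qquad\text{for all }y\in\R^n,
\end{equation}
with $C$ independent of $z$ and $r$. The same holds for $v$, with $\gamma^*(z)$ and $c_z^*:=(v/d^{\gamma^*})(z)$. This is all that we use from Section \ref{sec4}.

\subsection{Integrability of the gradient}

We first show that the left-hand side of \eqref{Poh} makes sense.

\begin{lem}\label{lem-W11}
The functions $u$ and $v$ belong to $W^{1,1}(\R^n)$.
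\end{lem}

\begin{proof}
It suffices to treat $u$. By \eqref{blow}, $|u|\le Cd^\kappa$. By hypothesis, $|f(x)-f(y)|\le C|x-y|^\omega$ in $\Omega$ for some $\omega\in[0,1]$ with $\omega+2s>1$.

Let $\psi$ and $w=\psi_r*u$ be as in Lemma \ref{lem-heat}, with $k\ge1$, and let $2r\le R\le1$. We estimate $Lw$ in three regions.
\begin{itemize}
\item Within distance $R$ of $\partial\Omega$, we have $|Lw|=r^{-2s}|(L\psi)_r*u|\le Cr^{-2s}R^\kappa$ by \eqref{weight}. This region has measure at most $CR$.
\item In the rest of $\Omega$, we have $|Lw|=|\psi_r*f|\le Cr^\omega$.
\item At any other point $x$, the function $w$ vanishes in $B_{R/2}(x)$, and so $|Lw(x)|\le\int_{|y|\ge R/2}|w(x+y)|K(y)\,dy$.
\end{itemize}
Hence
\[
\|Lw\|_{L^1}\le Cr^{-2s}R^{1+\kappa}+Cr^\omega+C_1R^{-2s}\|w\|_{L^1}.
\]
We insert this in \eqref{Duh} with $t=R^{2s}/(2C_1)$, and absorb the last term:
\[
\|w\|_{L^1}\le C\big((r/R)^k+(R/r)^{2s}R^{1+\kappa}+R^{2s}r^\omega\big).
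\]
Choose $R=r^{1-2/k}$, with $k$ fixed and large. Then $\|\psi_r*u\|_{L^1}\le Cr^{1+\eps}$ for some $\eps>0$ and all small $r$.

Now take $\phi\in C^\infty_c(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,k$. The choice $\psi=\partial_i(\phi_{1/2}-\phi)$ gives $\|\nabla(\phi_{r/2}*u-\phi_r*u)\|_{L^1}\le Cr^\eps$. So the sequence $\phi_{2^{-j}}*u$, which tends to $u$ in $L^1$, is Cauchy in $W^{1,1}(\R^n)$.
\end{proof}

\subsection{The boundary term}

\begin{proof}[Proof of Theorem \ref{thm-Poh}]
\emph{Step 1: an exact identity.} Let $\phi\in C^\infty_c(B_1)$ be a radial mollifier, and set $T_rw:=\partial_e(\phi_r*w)$. The kernel $\partial_e(\phi_r)$ is odd, so $T_r$ is antisymmetric. Moreover, $LT_r$ is convolution with an integrable function $G$, and $L^*T_r$ is convolution with $-G(-\,\cdot)$. Hence $\int v\,LT_ru+\int u\,L^*T_rv=0$, and therefore
\begin{equation}\label{exact}
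\int_\Omega\big(g\,T_ru+f\,T_rv\big)=\int_\Omega v\,\big(LT_ru-T_rf\big)+\int_\Omega u\,\big(L^*T_rv-T_rg\big).
\end{equation}
By Lemma \ref{lem-W11}, the left-hand side tends to that of \eqref{Poh} as $r\to0$. We show that the first term on the right tends to half the right-hand side of \eqref{Poh}. The second term then does too, by exchanging $(L,u)$ and $(L^*,v)$.

\smallskip
\emph{Step 2: the boundary layer.} Let $H_r:=r\,v\,(LT_ru-T_rf)$. Since $LT_ru=T_rf$ where $d>r$, the function $H_r$ vanishes outside $\{0<d\le r\}$. Since $\gamma+\gamma^*=2s$, scaling gives, for $z\in\partial\Omega$ and bounded $y$,
\[
H_r(z+ry)=v^{z,r}(y)\,\big(L\partial_e\phi*u^{z,r}\big)(y)+O(r^\kappa).
\]
By \eqref{blow} and \eqref{weight} with $\beta=2s-\kappa$, the functions $H_r$ are uniformly bounded. Dominated convergence gives $H_r(z+ry)\to h_z(y\cdot\nu)$, where
\[
h_z(t):=c_zc_z^*\,(\nu\cdot e)\;t_+^{\gamma^*}\,\big(\varphi'*L_\nu t_+^\gamma\big)(t),\qquad\varphi(t):=\int_{\{x\cdot\nu=t\}}\phi.
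\]

Fix a smooth vector field $X$ with $X\cdot\nu>0$ on $\partial\Omega$. For small $t>0$, the map $(z,t)\mapsto z+tX(z)$ is a $C^1$ parametrization of an inner neighborhood of $\partial\Omega$. Its Jacobian is $X\cdot\nu+O(t)$, and $d$ is comparable to $t$. By dominated convergence again,
\[
\frac1r\int_\Omega H_r=\int_{\partial\Omega}\int_0^CH_r(z+rtX)\big(X\cdot\nu+O(r)\big)\,dt\,dz\ \longrightarrow\ \int_{\partial\Omega}\int_0^\infty h_z(t)\,dt\,dz.
\]

\smallskip
\emph{Step 3: the constant.} By \eqref{LY},
\[
\int_0^\infty h_z=-c_zc_z^*\,(\nu\cdot e)\,\Gamma(\gamma+1)\Gamma(\gamma^*+1)\,|m(\nu)|\int_\R Y_+^{\gamma^*+1}\,\big(Y_-^{1-\gamma^*}*\varphi'\big).
\]
Since $Y_+^{\gamma^*+1}*Y_+^{1-\gamma^*}=Y_+^2=t_+$, and $\varphi$ is even with integral $1$, the last integral equals
\[
\int_0^\infty t\,\varphi'(t)\,dt=-\int_0^\infty\varphi=-\frac12.
\]
This proves \eqref{Poh}.
\end{proof}

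\end{document}
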